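\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate,cite,url}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\er{\mathbb{R}}
\def\te{\mathbb{T}}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\J{\mathcal J}
\def\N{\mathcal N}
\def\U{\mathcal U}
\def\PP{\mathcal P}
\def\cont{\mathfrak c}
\def\setsep{:\;}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\aco{\operatorname{aco}}
\def\cf{\operatorname{cf}}

\title{Determination of renormings by small subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the regular cardinals $\kappa$ for which the existence of an equivalent locally uniformly rotund (LUR) norm on a Banach space is determined by its subspaces of density less than $\kappa$. The criterion is a large cardinal condition on extending filters to finitely additive measures, and it is the same for Kadec--Klee and for strictly convex norms. In particular, there is in ZFC a Banach space whose subspaces of density $\aleph_1$ all lie in Plichko subspaces, but which contains $C[0,1]$ isometrically under every equivalent norm. Under $V=L$ the same holds with any cardinal in place of $\aleph_1$, and smooth renormability is not determined at any cardinal either.

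We also construct a lush space which is not generalized lush. Thus generalized lushness is not separably determined. This answers questions of J.-D. Hardtke and M. C\'uth.
\end{abstract}
\maketitle

Many questions about a nonseparable Banach space $X$ can be decided inside its separable subspaces. A family of closed separable subspaces of $X$ is called \emph{rich} if it is cofinal and stable under closures of increasing countable unions. A statement is \emph{separably determined} if, for some rich family, its validity in $X$ is equivalent to its validity in each member of the family. M. C\'uth \cite{cuth} proved that suitable models and $\omega$-monotone mappings lead to the same notion.

The usual convexity and smoothness properties of a \emph{given} norm are separably determined. The \emph{existence} of a good equivalent norm is not. Every separable space has an LUR renorming, while $\ell_\infty(\omega_1)$ and $\ell_\infty/c_0$ do not even have a strictly convex one \cite{day,bourgain}. Such examples leave open whether it is enough to test somewhat larger subspaces, say those of density $\aleph_1$, or $\cont$, or of any other density fixed in advance. We study this problem.

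\begin{definition}
A class $\PP$ of Banach spaces, closed under linear isometries, is \emph{separably testable} if a space belongs to $\PP$ exactly when all its closed separable subspaces do. A space is \emph{$\PP$-renormable} if it is isomorphic to a member of $\PP$. We say that $\PP$-renormability is \emph{determined below} a cardinal $\kappa$ if a Banach space is $\PP$-renormable whenever all its closed subspaces of density less than $\kappa$ are.
\end{definition}

The classes of LUR, strictly convex, Kadec--Klee, Gateaux smooth and Fr\'echet smooth spaces are separably testable. Here a norm is \emph{Kadec--Klee} if weak and norm convergence of sequences coincide on its unit sphere.

The answer for the convexity properties turns out to be a statement about measures.

\begin{definition}
A \emph{charge} on a set $I$ is a finitely additive probability defined on all subsets of $I$. It is \emph{degenerate} if $I$ is a countable union of null sets. It \emph{extends} a filter $\F$ if it takes the value $1$ on each member of $\F$. For an uncountable cardinal $\kappa$ we consider the statement
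\begin{equation*}\tag{$M_\kappa$}
\text{every $\kappa$-complete filter on any set is extended by a nondegenerate charge.}
\end{equation*}
\end{definition}

Our main result uses no assumption on cardinal arithmetic.

\begin{thm}\label{t:main}
For a regular uncountable cardinal $\kappa$ the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item LUR renormability is determined below $\kappa$.
\item Kadec--Klee renormability is determined below $\kappa$.
\item Strictly convex renormability is determined below $\kappa$.
\item $(M_\kappa)$ holds.
\end{enumerate}
\end{thm}

The necessity of (iv) comes from a single example. Recall that a space is \emph{Plichko} if it has a countably norming Markushevich basis. Such spaces are LUR renormable, see \cite[Chapter 5]{hmvz}.

\begin{thm}\label{t:example}
Let $\kappa$ be an uncountable cardinal for which $(M_\kappa)$ fails. Then there is a Banach space $X$ such that
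\begin{enumerate}[\upshape (a)]
\item every subspace of $X$ of density less than $\kappa$ is contained in a Plichko subspace of $X$ of density less than $\kappa$;
\item for every equivalent norm $N$ on $X$, the space $(X,N)$ contains a linearly isometric copy of $C[0,1]$, and hence of every separable Banach space.
\end{enumerate}
If $\kappa=\theta^+$ and no cardinal $\leq\theta$ is weakly inaccessible, then $(M_\kappa)$ fails, and $X$ can be found of density at most $\kappa^{\aleph_0}$.
\end{thm}

For instance, there is in ZFC a space of density at most $\max(\aleph_2,\cont)$ which has no strictly convex, Kadec--Klee or Gateaux smooth renorming, although all its subspaces of density $\aleph_1$ are LUR renormable.

Theorem~\ref{t:main} also settles when LUR renormability can be described by forbidden subspaces. R.~Haydon and V.~Zizler \cite{hz} showed that forbidding $\ell_\infty$ does not suffice, and many further obstructions come from trees \cite{haydon}.

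\begin{corollary}\label{c:forbidden}
The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item There is a set of Banach spaces such that a Banach space is LUR renormable if and only if it contains no isomorphic copy of a member of this set.
\item $(M_\kappa)$ holds for some regular uncountable $\kappa$.
\end{enumerate}
Both statements are false under $V=L$, and both are true if there is a strongly compact cardinal.
\end{corollary}

Following J. Bagaria and M. Magidor \cite{bm1,bm2}, an uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete filter extends to a $\sigma$-complete ultrafilter. Condition (b) lets us treat all weakenings of local uniform rotundity at once.

\begin{thm}\label{t:general}
Let $\kappa$ be a regular uncountable cardinal and $\PP$ a separably testable class.
\begin{enumerate}[\upshape (i)]
\item If $\kappa$ is $\omega_1$-strongly compact, then $\PP$-renormability is determined below $\kappa$.
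\item The converse holds if $\PP$ contains all LUR spaces but not all Banach spaces, and no cardinal $\leq\cont$ is weakly inaccessible.
\end{enumerate}
\end{thm}

The assumption on $\cont$ cannot be omitted, see Remark~\ref{r:nma}. So the charges in Theorem~\ref{t:main} cannot be replaced by ultrafilters.

Let us mention the closest earlier results known to us. M. Magidor and G. Plebanek \cite{mp} used a nonreflecting stationary subset of $\omega_2$ to obtain a space which is not weakly compactly generated (WCG), although its subspaces of density $\aleph_1$ are. T. Manev, D. Sobota and L. Zdomskyy \cite{msz} study the opposite question of how small a space without good renormings can be. Characterizations of $\omega_1$-strong compactness by determination properties are known for abelian groups and for topological spaces \cite{ea,bm1,bm2}. Property (b) has its model in J. R. Partington's theorem that every renorming of $\ell_\infty(\omega_1)$ contains $\ell_\infty$ isometrically \cite{partington}.

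The example of Theorem~\ref{t:example} gives no information about the determination of smoothness, since Plichko spaces need not have smooth norms. Here we obtain only a consistency result.

\begin{thm}\label{t:smooth}
Assume $V=L$. For every infinite successor cardinal $\kappa$ there is a Banach space of density $\kappa$ with no equivalent Gateaux smooth or strictly convex norm, whose subspaces of smaller density all have equivalent Fr\'echet smooth norms.
\end{thm}

\begin{question}
Is it consistent that Fr\'echet smooth, or Gateaux smooth, renormability is determined below $\aleph_2$?
\end{question}

Lastly we return to a property of the given norm. C\'uth proved that generalized lushness is separably determined in Asplund spaces. He asked whether this is so in general, and recorded J.-D.~Hardtke's question whether every lush space is generalized lush \cite[Questions 1 and 2]{cuth}. Both answers are negative. The definitions are recalled in Section~\ref{s:lush}.

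\begin{thm}\label{t:lush}
There is a lush Banach space of density $\aleph_1$ which is not generalized lush. Consequently, generalized lushness is not separably determined.
\end{thm}

We close the introduction with our conventions. Banach spaces are real and filters are proper. The closed unit ball and the unit sphere of $X$ are $B_X$ and $S_X$. We write $\omega=\{0,1,2,\ldots\}$ and $\cont=2^{\aleph_0}$. A filter is \emph{$\kappa$-complete} if it is closed under intersections of fewer than $\kappa$ sets. Given a filter $\F$ on $I$, a subset of $I$ is \emph{$\F$-positive} if its complement is not in $\F$. A \emph{weakly inaccessible} cardinal is an uncountable regular limit cardinal.

\section{A space whose small subspaces lie in Plichko subspaces}\label{s:construction}

This section is devoted to the following form of Theorem~\ref{t:example}.

\begin{proposition}\label{p:construction}
Let $\kappa$ be uncountable and let $\F$ be a $\kappa$-complete filter on $I$. Let $\Phi$ be a set of maps from $I$ to $\omega$ such that
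\begin{equation}\label{eq:star}
\text{for every charge extending $\F$, some $f\in\Phi$ has only null fibres.}
\end{equation}
Then there is a Banach space $X$ of density at most $\lambda:=\max(|\Phi|,2)^{\aleph_0}$ which satisfies {\upshape(a)} and {\upshape(b)} of Theorem~\ref{t:example}.
\end{proposition}

We need two known results. A \emph{projectional skeleton} in a Banach space $Y$ is a family $(P_s)$ of bounded projections with separable ranges, indexed by a directed partially ordered set, such that:
\begin{itemize}
\item the ranges cover $Y$;
\item $P_sP_t=P_tP_s=P_s$ whenever $s\leq t$;
\item each increasing sequence $(s_n)$ has a supremum $s$, and $P_sY=\overline{\bigcup_nP_{s_n}Y}$.
\end{itemize}

\begin{fact}[W. Kubi\'s \cite{kubis}]\label{f:kubis}
A Banach space is Plichko if and only if it has a projectional skeleton consisting of commuting projections.
\end{fact}

The second is J. L. Kelley's theorem on intersection numbers, applied to the algebra of subsets of $I$ modulo $\F$.

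\begin{fact}[\cite{kelley}]\label{f:kelley}
Let $\mathcal H$ be a family of subsets of $I$ and let $\delta>0$. Suppose that for all $H_1,\ldots,H_n\in\mathcal H$, not necessarily distinct, there is $J\subset\{1,\ldots,n\}$ with $|J|\geq\delta n$ such that $\bigcap_{j\in J}H_j$ is $\F$-positive. Then some charge $\mu$ extending $\F$ satisfies $\mu(H)\geq\delta$ for every $H\in\mathcal H$.
\end{fact}

The idea is as follows. M. M. Day's argument for $\ell_\infty(\omega_1)$ \cite{day} adds up a sequence of disjointly supported functions on which a given norm is nearly maximal. We allow such sums only after each term has been multiplied by a two-valued function, a ``switch''. For fewer than $\kappa$ sums it is possible to turn off, simultaneously, all but finitely many switches in each of them, and this produces projections. On the other hand, \eqref{eq:star} provides for every norm a sum in which the switches do not spoil Day's argument.

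Let us define the space. Put
\[
V:=\omega_1\times\Phi\times\lambda,\qquad \Omega:=[0,\omega_1]\times\{z\setsep z\subset V\times\omega\}.
\]
We regard $V$ and $\omega_1$ as disjoint sets. For $v=(\alpha,f,\xi)\in V$ we call $\alpha$ the \emph{rank} of $v$ and write $f_v:=f$. The set of elements of $V$ of rank less than $\alpha$ is denoted by $V_\alpha$. For $x\in\ell_\infty(\Omega)$ let
\[
\supp x:=\{\gamma\in[0,\omega_1]\setsep x(\gamma,z)\neq0\text{ for some }z\}.
\]
A \emph{block sequence} is a sequence $(x_k)_{k\in\omega}$ of functions from $\Omega$ to $[-1,1]$ whose supports are pairwise disjoint countable subsets of $[0,\omega_1)$. For $\gamma<\omega_1$, $v\in V$ and $k\in\omega$ define
\[
e_\gamma(\beta,z):=\begin{cases}1&\text{if }\beta=\gamma,\\0&\text{otherwise,}\end{cases}\qquad\qquad
t_{v,k}(\beta,z):=\begin{cases}0&\text{if }(v,k)\in z,\\1&\text{otherwise.}\end{cases}
\]
The functions $t_{v,k}$ are the switches. Fix also a dense sequence $(q_k)_{k\in\omega}$ in $[0,1]$.

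By recursion on the rank of $v$ we define functions $s_{v,g}\in\ell_\infty(\Omega)$, $g\in C[0,1]$. Whenever $S\subset\omega_1\cup V$ and these functions are defined for all $v\in S\cap V$, we let $\A(S)$ be the unital subalgebra of $\ell_\infty(\Omega)$ generated algebraically by
\[
e_\gamma,\quad t_{v,k},\quad s_{v,g}\qquad(\gamma\in S\cap\omega_1,\ v\in S\cap V,\ k\in\omega,\ g\in C[0,1]).
\]
Suppose that all ranks below $\alpha$ have been treated. Since $\lambda^{\aleph_0}=\lambda\geq\cont$, the block sequences in $\A(\omega_1\cup V_\alpha)$ can be listed, with repetitions, by the ordinals $\xi<\lambda$. For $v=(\alpha,f,\xi)$ let $(x_{v,k})_{k\in\omega}$ be the $\xi$-th sequence in this list, and put
\begin{equation}\label{eq:sum}
s_{v,g}:=\sum_{k\in\omega}g(q_k)\,t_{v,k}\,x_{v,k}.
\end{equation}
The sum is pointwise, with at most one nonzero term at each point. Thus $g\mapsto s_{v,g}$ is a linear contraction into $\ell_\infty(\Omega)$. Choose a countable set $D_v\subset\omega_1\cup V_\alpha$ such that $x_{v,k}\in\A(D_v)$ for all $k$. This completes the recursion.

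Put $\A:=\A(\omega_1\cup V)$. Every countable subset of $\A$ lies in some $\A(\omega_1\cup V_\alpha)$ with $\alpha<\omega_1$. Hence
\begin{equation}\label{eq:all}
\begin{gathered}
\text{for every block sequence $(x_k)$ in $\A$ and every $f\in\Phi$}\\
\text{there is $v\in V$ with $f_v=f$ and $x_{v,k}=x_k$ for all $k$.}
\end{gathered}
\end{equation}

The filter enters through the norm. For $f\in\Phi$ and $k\in\omega$ let
\[
H(f,k):=\{i\in I\setsep f(i)\leq k\}.
\]
Let $K$ be the family of all $z\subset V\times\omega$ such that $\bigcap_{(v,k)\in z'}H(f_v,k)$ is $\F$-positive for every nonempty finite $z'\subset z$. It contains $\emptyset$ and is closed under subsets. Families of this kind are modelled on M.~Talagrand's adequate families \cite{talagrand}. For $m\geq1$ let $K_m$ consist of the unions of $m$ members of $K$, and put
\[
\|x\|:=\sup\Big\{\frac{|x(\gamma,z)|}{m}\setsep m\geq1,\ \gamma\leq\omega_1,\ z\in K_m\Big\},\qquad x\in\ell_\infty(\Omega).
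\]
This is a seminorm dominated by the supremum norm, and $\|e_\gamma\|=1$ for all $\gamma<\omega_1$.

Let $X$ be the completion of the quotient of $(\A,\|\cdot\|)$ by the kernel of the seminorm. Its density is at most $\lambda$. We use the same letter for a function in $\A$ and for its image in $X$, and we denote by $X_S$ the closure of $\A(S)$ in $X$. By the continuity of $g\mapsto s_{v,g}$, the density of $X_S$ is at most $\max(|S|,\aleph_0)$.

Proposition~\ref{p:construction} follows from the next two lemmas.

\begin{lemma}\label{l:local}
The space $X$ satisfies {\upshape(a)}.
\end{lemma}

\begin{proof}
Call $S\subset\omega_1\cup V$ \emph{saturated} if $D_v\subset S$ for every $v\in S\cap V$. Unions and intersections of saturated sets are saturated, and every infinite set lies in a saturated set of the same cardinality. Each element of $X$ belongs to $X_S$ for some countable $S$. It is therefore enough to prove that $X_S$ is Plichko when $S$ is saturated and $|S|<\kappa$.

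There are fewer than $\kappa$ finite intersections of the sets $H(f_v,k)$ with $v\in S\cap V$ and $k\in\omega$. As $\F$ is $\kappa$-complete, we can pick a point $i\in I$ outside all those intersections which are not $\F$-positive. Then
\[
w:=\{(v,k)\setsep v\in S\cap V,\ k\geq f_v(i)\}
\]
belongs to $K$, because $i\in H(f_v,k)$ for each $(v,k)\in w$.

For a saturated set $U\subset S$ put $\Lambda_U:=(U\cap V)\times\omega$ and define $\rho_U:\Omega\to\Omega$ by
\[
\rho_U(\gamma,z):=\big(\gamma_U,\ (z\cap\Lambda_U)\cup(w\setminus\Lambda_U)\big),
\]
where $\gamma_U=\gamma$ if $\gamma\in U$ and $\gamma_U=\omega_1$ otherwise. Let $P_Ux:=x\circ\rho_U$. This is a unital algebra endomorphism of $\ell_\infty(\Omega)$ which preserves pointwise sums. From $\rho_U\circ\rho_{U'}=\rho_{U\cap U'}$ we get
\begin{equation}\label{eq:commute}
P_UP_{U'}=P_{U\cap U'}.
\end{equation}
If $z\in K_m$, then the second coordinate of $\rho_U(\gamma,z)$ lies in $K_{m+1}$. Hence $\|P_Ux\|\leq2\|x\|$.

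We claim that $P_U$ maps $\A(S)$ into $\A(U)$ and is the identity on $\A(U)$. It suffices to examine the generators. We have $P_Ue_\gamma=e_\gamma$ for $\gamma\in U$, and $P_Ue_\gamma=0$ otherwise. If $v\in U\cap V$, then $P_Ut_{v,k}=t_{v,k}$. If $v\in(S\setminus U)\cap V$, then $P_Ut_{v,k}$ is the constant $1$ for $k<f_v(i)$ and the constant $0$ for $k\geq f_v(i)$.

For $s_{v,g}$ we use induction on the rank of $v$. If $v\in U$, then $D_v\subset U$. So $P_Ux_{v,k}=x_{v,k}$ by the inductive hypothesis, and \eqref{eq:sum} gives $P_Us_{v,g}=s_{v,g}$. If $v\in S\setminus U$, then $D_v\subset S$. So $P_Ux_{v,k}\in\A(U)$ by the inductive hypothesis, and
\[
P_Us_{v,g}=\sum_{k<f_v(i)}g(q_k)P_Ux_{v,k}\in\A(U).
\]
This proves the claim.

Thus $P_U$ induces a projection of $X_S$ onto $X_U$ of norm at most $2$. Let $U$ range over the countable saturated subsets of $S$. The spaces $X_U$ are then separable and cover $X_S$. For an increasing sequence $(U_n)$ we have $\A(\bigcup_nU_n)=\bigcup_n\A(U_n)$. Together with \eqref{eq:commute}, this shows that $(P_U)$ is a commutative projectional skeleton in $X_S$, and Fact~\ref{f:kubis} applies.
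\end{proof}

\begin{lemma}\label{l:global}
The space $X$ satisfies {\upshape(b)}.
\end{lemma}

\begin{proof}
Let $N$ be a norm on $X$ with $c^{-1}\|\cdot\|\leq N\leq c\|\cdot\|$. For $\beta<\omega_1$ let $B_\beta$ be the set of all $x\in\A$ such that $|x|\leq1$ on $\Omega$ and $\supp x$ is a countable subset of $[\beta,\omega_1)$. The function $\beta\mapsto\sup N(B_\beta)$ is nonincreasing on $\omega_1$ and takes values in $[c^{-1},c]$. Hence there are $\beta_0<\omega_1$ and $M>0$ such that
\[
\sup N(B_\beta)=M\qquad\text{for all }\beta\in[\beta_0,\omega_1).
\]
Choosing each term beyond the supports of the preceding ones, we obtain a block sequence $(x_k)$ in $B_{\beta_0}$ with $N(x_k)\to M$. By \eqref{eq:all}, for every $f\in\Phi$ we can fix $v(f)\in V$ with $f_{v(f)}=f$ and $x_{v(f),k}=x_k$ for all $k$. Put
\[
\Phi_k:=\Big\{f\in\Phi\setsep N(t_{v(f),k}\,x_k)\leq N(x_k)-\frac1{k+1}\Big\},\qquad k\in\omega.
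\]
We show that these sets do not cover $\Phi$.

Fix $k$ and $f_1,\ldots,f_n\in\Phi_k$. Let $p$ be the largest cardinality of a set $J\subset\{1,\ldots,n\}$ for which $\bigcap_{j\in J}H(f_j,k)$ is $\F$-positive, the empty intersection being $I$. If $z\in K$, then $(v(f_j),k)\in z$ for at most $p$ indices $j$. If $z\in K_m$, this happens for at most $mp$ indices. Since $|x_k|\leq1$, it follows that
\[
\Big\|x_k-\frac1n\sum_{j=1}^nt_{v(f_j),k}\,x_k\Big\|\leq\frac pn.
\]
Consequently,
\[
N(x_k)\leq\frac1n\sum_{j=1}^nN(t_{v(f_j),k}\,x_k)+\frac{cp}n\leq N(x_k)-\frac1{k+1}+\frac{cp}n,
\]
so that $p\geq n/(c(k+1))$. By Fact~\ref{f:kelley}, there is a charge $\mu_k$ extending $\F$ with $\mu_k(H(f,k))>0$ for all $f\in\Phi_k$. (If $\Phi_k$ is empty, take any charge extending $\F$.)

The charge $\mu:=\sum_k2^{-k-1}\mu_k$ extends $\F$ too. By \eqref{eq:star}, some $f\in\Phi$ satisfies $\mu(H(f,k))=0$ for all $k$. This $f$ belongs to no $\Phi_k$.

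Put $v:=v(f)$ and $y_k:=t_{v,k}x_k$. Then $y_k\in B_{\beta_0}$ and $N(y_k)>N(x_k)-1/(k+1)$, so $N(y_k)\to M$. Let $g\in C[0,1]$ have norm one. The function $s_{v,g}=\sum_kg(q_k)y_k$ belongs to $B_{\beta_0}$, and hence $N(s_{v,g})\leq M$. The supports of the $y_k$ are disjoint, so $2g(q_k)y_k-s_{v,g}$ also belongs to $B_{\beta_0}$ for every $k$. Therefore
\begin{equation}\label{eq:day}
2|g(q_k)|N(y_k)\leq N(s_{v,g})+N\big(2g(q_k)y_k-s_{v,g}\big)\leq N(s_{v,g})+M.
\end{equation}
Since $\limsup_k|g(q_k)|=1$, we conclude that $N(s_{v,g})=M$. Thus $g\mapsto M^{-1}s_{v,g}$ is a linear isometry of $C[0,1]$ into $(X,N)$.
\end{proof}

\section{Comparison of determination with the extension of filters}\label{s:filters}

Here we prove the positive implications and relate $(M_\kappa)$ to classical large cardinals. We then deduce Theorems~\ref{t:main}, \ref{t:example} and~\ref{t:general}. The positive implications are obtained by averaging the norms of the small subspaces.

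\begin{proposition}\label{p:average}
Let $\kappa$ be a regular uncountable cardinal and $\PP$ a separably testable class. Then $\PP$-renormability is determined below $\kappa$ in each of the following cases.
\begin{enumerate}[\upshape (i)]
\item $(M_\kappa)$ holds and $\PP$ is the class of LUR, of strictly convex, or of Kadec--Klee spaces.
\item $\kappa$ is $\omega_1$-strongly compact.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(X,\|\cdot\|)$ be a Banach space and let $I$ be the set of its closed subspaces of density less than $\kappa$. Suppose that for each $Y\in I$ we have a norm $\|\cdot\|_Y$ on $Y$ and an integer $n(Y)$ such that
\[
(Y,\|\cdot\|_Y)\in\PP\qquad\text{and}\qquad\|y\|\leq\|y\|_Y\leq n(Y)\|y\|,\quad y\in Y.
\]
Put $\|x\|_Y:=0$ for $x\notin Y$. Since $\kappa$ is regular, the sets $\{Y\in I\setsep Y\supset Z\}$, $Z\in I$, generate a $\kappa$-complete filter. Extend it by a nondegenerate charge $\mu$. In case (ii), take for $\mu$ the two-valued charge given by a $\sigma$-complete ultrafilter $\U$.

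For some $n$, the set $A:=\{Y\in I\setsep n(Y)=n\}$ is not a countable union of null sets. Define
\[
N(x):=\Big(\int_A\|x\|_Y^2\,d\mu(Y)\Big)^{1/2},\qquad x\in X.
\]
Every countable subset of $X$ is contained in all $Y$ outside a null set. Hence $N$ is a norm, and $\mu(A)^{1/2}\|x\|\leq N(x)\leq n\|x\|$. We check that $(X,N)\in\PP$.

(i) Write $Q(x,y):=2N(x)^2+2N(y)^2-N(x+y)^2$, and define $Q_Y$ in the same way from $\|\cdot\|_Y$. Then $Q(x,y)=\int_AQ_Y(x,y)\,d\mu(Y)$, and $Q_Y\geq0$ on $Y\times Y$. Recall from \cite[Section II.1]{dgz} that $N$ is strictly convex if and only if $Q(x,y)>0$ for $x\neq y$. It is LUR if and only if
\[
\inf\{Q(x,y)\setsep\|x-y\|\geq\varepsilon\}>0\qquad\text{for all }x\in X,\ \varepsilon>0.
\]

Suppose that the norms $\|\cdot\|_Y$ are LUR, and fix $x$ and $\varepsilon$. For $k\geq1$ let $A_k$ consist of those $Y\in A$ which contain $x$ and satisfy $Q_Y(x,y)\geq1/k$ for all $y\in Y$ with $\|x-y\|\geq\varepsilon$. These sets cover $A$ up to a null set, so $\mu(A_k)>0$ for some $k$. Then $Q(x,y)\geq\mu(A_k)/k$ for every $y\in X$ with $\|x-y\|\geq\varepsilon$. Thus $N$ is LUR.

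In the strictly convex case we fix $x\neq y$ and argue in the same way with the sets $A_k:=\{Y\in A\setsep x,y\in Y,\ Q_Y(x,y)\geq1/k\}$.

Suppose that the norms $\|\cdot\|_Y$ are Kadec--Klee. Let $x_j\to x$ weakly with $\inf_j\|x_j-x\|>0$. It is enough to show that $\liminf_jN(x_j)>N(x)$. If $Y$ contains $x$ and all $x_j$, then $\liminf_j\|x_j\|_Y>\|x\|_Y$. Let $A_k$ consist of those $Y\in A$ which contain these vectors and satisfy $\|x_j\|_Y^2\geq\|x\|_Y^2+1/k$ for all $j\geq k$. Again $\mu(A_k)>0$ for some $k$. The function $y\mapsto\int_{A\setminus A_k}\|y\|_Y^2\,d\mu(Y)$ is convex and continuous, hence weakly lower semicontinuous. Therefore
\[
\liminf_jN(x_j)^2\geq N(x)^2+\mu(A_k)/k.
\]

(ii) By $\sigma$-completeness, for every $x\in X$ the set $\{Y\in I\setsep x\in Y,\ \|x\|_Y=N(x)\}$ belongs to $\U$. Given a closed separable subspace $Z$ of $X$, intersect these sets over a countable dense subset of $Z$. We obtain $Y\supset Z$ such that $N=\|\cdot\|_Y$ on $Z$. So $(Z,N)\in\PP$ for every such $Z$, and hence $(X,N)\in\PP$.
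\end{proof}

The next two lemmas are versions for charges of classical arguments of S. Ulam \cite{ulam} and A.~Tarski \cite{tarski}. We include the proofs, since we need the cardinality estimate and cannot use countable additivity.

\begin{lemma}\label{l:ulam}
Let $\tau$ be an infinite cardinal such that no cardinal $\leq\tau$ is weakly inaccessible. Then there is a family $\N_\tau$ of at most $\tau^{\aleph_0}$ subsets of $\tau$ with the following property. For every finite nonnegative finitely additive measure $\mu$ on the subsets of $\tau$ which vanishes on singletons, $\tau$ is covered by countably many $\mu$-null members of $\N_\tau$.
\end{lemma}

\begin{proof}
We use induction on $\tau$. For $\tau=\omega$ take the singletons. Let $\tau>\omega$. Call a partition $(A_\xi)_{\xi<\nu}$ of $\tau$, where $\nu<\tau$ is an infinite cardinal, \emph{good for $\mu$} if each $A_\xi$ is null or has cardinality less than $\tau$.

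There is a collection of at most $\tau$ partitions which contains a good one for every $\mu$. If $\tau$ is singular, a single partition into $\cf\tau$ smaller sets will do. If $\tau=\nu^+$, fix injections $h_\beta:\beta\to\nu$ for $\beta<\tau$. For each $\alpha<\tau$, partition $\tau$ into $[0,\alpha]$ and the sets
\[
A_{\alpha,\xi}:=\{\beta\in(\alpha,\tau)\setsep h_\beta(\alpha)=\xi\},\qquad\xi<\nu.
\]
For fixed $\xi$ the sets $A_{\alpha,\xi}$ are pairwise disjoint, so all but countably many of them are null. Hence for some $\alpha$ all the sets $A_{\alpha,\xi}$ are null, and the corresponding partition is good.

For each partition $(A_\xi)_{\xi<\nu}$ in the collection we put into $\N_\tau$
\begin{itemize}
\item a copy of $\N_{|A_\xi|}$ on each infinite $A_\xi$ of cardinality less than $\tau$;
\item all the sets $\bigcup_{\xi\in B\setminus C}A_\xi$, where $B\in\N_\nu$ and $C\subset\nu$ is countable.
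\end{itemize}
Then $|\N_\tau|\leq\tau^{\aleph_0}$. Given $\mu$, take a good partition and let $C$ be the countable set of those $\xi$ for which $\mu(A_\xi)>0$. The inductive hypothesis covers each $A_\xi$, $\xi\in C$, by countably many null sets of the first kind. Applied to the measure $B\mapsto\mu(\bigcup_{\xi\in B\setminus C}A_\xi)$ on $\nu$, it covers the rest of $\tau$ by countably many null sets of the second kind.
\end{proof}

\begin{lemma}\label{l:tarski}
Suppose that no cardinal $\leq\cont$ is weakly inaccessible. Then $(M_\kappa)$ holds if and only if $\kappa$ is $\omega_1$-strongly compact.
\end{lemma}

\begin{proof}
A $\sigma$-complete ultrafilter defines a nondegenerate charge. Conversely, let $\mu$ be a nondegenerate charge on $I$, and let $\J$ be the $\sigma$-ideal of countable unions of null sets. Then $I\notin\J$, and every disjoint family of sets outside $\J$ is countable. If some $A\notin\J$ cannot be split into two sets outside $\J$, then $\{B\subset I\setsep A\setminus B\in\J\}$ is a $\sigma$-complete ultrafilter containing all sets of charge one, as required.

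Suppose that there is no such $A$. Define sets $A_s$ for some $s\in2^{<\omega_1}$, starting with $A_\emptyset=I$. If $A_s\in\J$, stop. Otherwise split $A_s$ into two sets $A_{s^\frown0},A_{s^\frown1}\notin\J$. At limit stages take intersections. The path followed by a point of $I$ stops at a countable stage, for otherwise the sets split off along it would form an uncountable disjoint family outside $\J$.

Since $|2^{<\omega_1}|=\cont$, this partitions $I$ into at most $\cont$ members of $\J$, and hence into at most $\cont$ null sets. The image of $\mu$ under the resulting map $I\to\cont$ is nondegenerate and vanishes on singletons. This contradicts Lemma~\ref{l:ulam}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
If a filter $\F$ on $I$ witnesses the failure of $(M_\kappa)$, then the set of all maps $I\to\omega$ satisfies \eqref{eq:star}, and Proposition~\ref{p:construction} applies.

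For the last assertion, let $\F$ be the filter of subsets of $\kappa=\theta^+$ with bounded complement. It is $\kappa$-complete, and each charge extending it vanishes on singletons. For every sequence $(A_k)$ in $\N_\kappa$ which covers $\kappa$, put the map $i\mapsto\min\{k\setsep i\in A_k\}$ into $\Phi$. By Lemma~\ref{l:ulam}, condition \eqref{eq:star} holds and $|\Phi|\leq\kappa^{\aleph_0}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:general}]
Proposition~\ref{p:average} gives Theorem~\ref{t:general}(i), and shows that (iv) implies the other conditions in Theorem~\ref{t:main}.

Let $\PP$ be a separably testable class which contains all LUR spaces but not all Banach spaces. Then some separable space lies outside $\PP$. Suppose that $(M_\kappa)$ fails, and take $X$ from Theorem~\ref{t:example}. By (a), its closed subspaces of density less than $\kappa$ are $\PP$-renormable. By (b), $X$ is not. Thus determination of $\PP$-renormability below $\kappa$ implies $(M_\kappa)$. This finishes the proof of Theorem~\ref{t:main}, and Lemma~\ref{l:tarski} yields Theorem~\ref{t:general}(ii).
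\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:forbidden}]
If (i) holds, then LUR renormability is determined below any regular uncountable $\kappa$ exceeding the densities of all the forbidden spaces. Conversely, if it is determined below $\kappa$, we may forbid one representative of each isometry class of spaces of density less than $\kappa$ without an LUR renorming. So the equivalence follows from Theorem~\ref{t:main}.

A strongly compact cardinal $\kappa$ is regular and satisfies $(M_\kappa)$. Under $V=L$ we have $\cont=\aleph_1$ and there is no measurable cardinal. Then the filter of subsets of a regular $\kappa$ with bounded complement has no extension to a $\sigma$-complete ultrafilter, and $(M_\kappa)$ fails by Lemma~\ref{l:tarski}.
\end{proof}

\begin{remark}\label{r:nma}
Relative to a supercompact cardinal, it is consistent that $\cont$ is regular and that for every set $J$ there is a countably additive probability on all subsets of $[J]^{<\cont}$ giving measure one to $\{s\setsep j\in s\}$ for each $j\in J$. This is a part of the normal measure axiom, see \cite[Sections 545 and 555]{fremlin}. Given a $\cont$-complete filter $\F$, take $J=\F$ and push the measure forward by a map which chooses a point of $\bigcap s$. This shows that $(M_\cont)$ holds. In such a model LUR renormability is determined below $\cont$. However, $\cont$ is not $\omega_1$-strongly compact, because every $\sigma$-complete ultrafilter on $\cont$ is principal.
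\end{remark}

\section{Determination of smooth renormings}\label{s:smooth}

In this section we prove Theorem~\ref{t:smooth}. As in \cite{mp}, the small subspaces are controlled by a nonreflecting stationary set.

Assume $V=L$ and let $\kappa$ be an infinite successor cardinal. By results of R. Jensen \cite{jensen}, there is a stationary set $E\subset\kappa$ of ordinals of cofinality $\omega$ such that $\diamondsuit(E)$ holds and every limit ordinal $\alpha<\kappa$ has a closed unbounded subset disjoint from $E$. We also use M. Fabian's theorem that WCG Asplund spaces have equivalent Fr\'echet smooth norms \cite{fabian}.

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
Our space $Y\subset\ell_\infty(\kappa)$ will be the closed linear span of the unit vectors $e_\gamma$, $\gamma<\kappa$, and of functions $y_{\delta,0},y_{\delta,1}$ supported in $[0,\delta)$, $\delta\in E$. We call $\gamma$, respectively $\delta$, the \emph{index} of such a generator. Let $T_\alpha$ be the set of formal rational linear combinations of symbols for the generators of index less than $\alpha$. Let $D_\alpha$ be the set of functions which they denote. By $\diamondsuit(E)$, there are sets $G_\delta\subset\omega\times T_\delta$, $\delta\in E$, such that each $G\subset\omega\times T_\kappa$ satisfies $G\cap(\omega\times T_\delta)=G_\delta$ for stationarily many $\delta\in E$.

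The generators are defined recursively. A \emph{$\delta$-ladder} is a sequence $(x_k)$ in $D_\delta$ such that $\|x_k\|_\infty\leq1$ and $\supp x_k\subset[\delta_k,\delta_{k+1})$ for some increasing sequence $(\delta_k)$ cofinal in $\delta$. At stage $\delta\in E$ choose, if possible, a $\delta$-ladder in which each $x_k$ is denoted by some $\sigma$ with $(k,\sigma)\in G_\delta$. Otherwise choose the zero sequence. Put
\[
y_{\delta,j}:=\sum_{k\in\omega}x_{2k+j},\qquad j=0,1.
\]

First we examine the small subspaces. Let $R_\beta$ be multiplication by the indicator of $[0,\beta)$. For $\beta<\delta$, the function $R_\beta y_{\delta,j}$ is a finite sum of functions $R_\beta x_k$ with $x_k\in D_\delta$. For $\beta\geq\delta$ it equals $y_{\delta,j}$. Induction on the index now gives two facts:
\begin{itemize}
\item $R_\beta D_\alpha\subset D_{\min(\alpha,\beta+1)}$;
\item if $x\in D_\kappa$ and $\beta\cap\supp x$ is cofinal in a limit ordinal $\beta$, then $\beta\in E$.
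\end{itemize}

We show by induction that $Y_\alpha:=\overline{D_\alpha}$ is a WCG Asplund space for each $\alpha<\kappa$. This class is stable under finite-dimensional extensions, complemented subspaces and $c_0$-sums, so only limit ordinals $\alpha$ need attention. Take a closed unbounded set $C\subset\alpha$ which contains $0$ and misses $E$. Let $\beta'$ denote the successor of $\beta$ in $C$. The support of any $x\in D_\alpha$ is bounded in $\alpha$. By the second fact, it meets only finitely many intervals $[\beta,\beta')$, $\beta\in C$. By the first fact, $Y_\alpha$ is therefore the $c_0$-sum of the spaces
\[
(R_{\beta'}-R_\beta)Y_\alpha=(R_{\beta'}-R_\beta)Y_{\beta'+1},\qquad\beta\in C.
\]
Each of them is complemented in the corresponding $Y_{\beta'+1}$, which completes the induction. As $\kappa$ is regular, every subspace of $Y$ of density less than $\kappa$ lies in some $Y_\alpha$, and so has an equivalent Fr\'echet smooth norm.

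Now let $N$ be an equivalent norm on $Y$. Put $B_\beta:=\{y\in Y\setsep\|y\|_\infty\leq1,\ R_\beta y=0\}$. There are $\beta_0<\kappa$ and $M>0$ such that $\sup N(B_\beta)=M$ for all $\beta\in[\beta_0,\kappa)$. By the first fact, $D_\kappa\cap B_\beta$ is dense in $B_\beta$. Let $G$ be the set of pairs $(k,\sigma)$ such that $\sigma$ denotes some $x\in B_{\beta_0}$ with $N(x)>M-1/(k+1)$.

For a closed unbounded set of $\delta$ the following holds: for all $k$ and $\beta<\delta$, some $\sigma\in T_\delta$ with $(k,\sigma)\in G$ denotes an element of $B_\beta$. Pick such a $\delta\in E$ with $G_\delta=G\cap(\omega\times T_\delta)$. At stage $\delta$ a ladder of the required kind was then available. So the chosen ladder $(x_k)$ lies in $B_{\beta_0}$ and satisfies $N(x_k)\to M$.

Let $\max(|a_0|,|a_1|)=|a_j|=1$ and $y=a_0y_{\delta,0}+a_1y_{\delta,1}$. Both $y$ and $2a_jx_{2k+j}-y$ belong to $B_{\beta_0}$ for every $k$. As in \eqref{eq:day}, we get $N(y)=M$. Hence $(Y,N)$ contains $\ell_\infty^2$ isometrically, and $N$ is neither Gateaux smooth nor strictly convex.
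\end{proof}

\section{Failure of separable determination for generalized lushness}\label{s:lush}

Let $Z$ be a Banach space. The slice determined by $x^*\in S_{Z^*}$ and $\varepsilon>0$ is
\[
S(x^*,\varepsilon):=\{u\in B_Z\setsep x^*(u)>1-\varepsilon\}.
\]
The space $Z$ is \emph{lush} \cite{bkmw} if for all $x,y\in S_Z$ and $\varepsilon>0$ some slice $S=S(x^*,\varepsilon)$ contains $x$ and satisfies $\dist(y,\aco S)<\varepsilon$, where $\aco$ denotes the absolutely convex hull. It is \emph{generalized lush} (GL) \cite{thl} if for all $x\in S_Z$ and $\varepsilon>0$ some slice $S=S(x^*,\varepsilon)$ contains $x$ and satisfies
\[
\dist(y,S)+\dist(y,-S)<2+\varepsilon\qquad\text{for every }y\in S_Z.
\]
See also \cite{hardtke}. In the first definition the functional may depend on $y$, and in the second it may not. Our example exploits this difference.

Let $\te$ be the unit circle in the Euclidean plane $(\er^2,|\cdot|)$, and let $D\subset\te$ be countable and dense. Let $T$ be the set of finite sequences $t=((\gamma_j,d_j))_{j<n}$ in $\omega_1\times D$, the empty one included, in which the $\gamma_j$ are distinct. We say that the ordinals $\gamma_j$ \emph{occur} in $t$. Put
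\[
\Delta:=\{(t,\sigma)\in T\times\te^{\omega_1}\setsep\sigma(\gamma)=d\text{ for every term $(\gamma,d)$ of $t$}\}.
\]
For $t\in T$ let $b_t$ be the indicator of $\{(t',\sigma)\in\Delta\setsep t\text{ is an initial segment of }t'\}$. In particular, $b_\emptyset=1$. For $\gamma<\omega_1$ and $a\in\er^2$ let
\[
y_{\gamma,a}(t,\sigma):=\langle a,\sigma(\gamma)\rangle.
\]
Let $Z_0$ be the linear span of all these functions, and let $Z$ be its closure in $\ell_\infty(\Delta)$. Then $\|y_{\gamma,a}\|=|a|$, and $Z$ has density $\aleph_1$.

Lushness is verified with bump functions, in the way used for C-rich subspaces in \cite{bkmw}.

\begin{lemma}\label{l:isLush}
The space $Z$ is lush.
\end{lemma}

\begin{proof}
Given $x,y\in S_Z$ and $\varepsilon>0$, choose $x_0,y_0\in Z_0\cap S_Z$ at distance less than $\varepsilon/2$ from $x$ and $y$, respectively. Write them as linear combinations of the generators. Let $F$ be the finite set of ordinals which appear in these expressions, either as the index of some $y_{\gamma,a}$ or inside the index of some $b_r$. Pick $(t,\sigma)\in\Delta$ with $|x_0(t,\sigma)|>1-\varepsilon/2$. After a small change of $\sigma$ we may assume that $\sigma(\gamma)\in D$ for $\gamma\in F$.

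Extend $t$ first by a pair $(\beta,d)$, where $\beta\notin F$ does not occur in $t$. Then append the pairs $(\gamma,\sigma(\gamma))$ for all $\gamma\in F$ not occurring in $t$. Call the result $t'$. On the support of $b_{t'}$ the functions $x_0$ and $y_0$ are constant, with values $x_0(t,\sigma)$ and $c:=y_0(t,\sigma)$.

Let $x^*$ be the evaluation at a point of this support, multiplied by a sign so that $x^*(x_0)=|x_0(t,\sigma)|$. Then $\|x^*\|=1$ and $x\in S:=S(x^*,\varepsilon)$. The functions
\[
u_+:=y_0+(1-c)b_{t'},\qquad u_-:=y_0-(1+c)b_{t'}
\]
lie in $B_Z$ and satisfy $|x^*(u_\pm)|=1$, so they belong to $S\cup(-S)$. Hence $y_0=\frac{1+c}2u_++\frac{1-c}2u_-$ lies in $\aco S$, and $\dist(y,\aco S)<\varepsilon$.
\end{proof}

\begin{lemma}\label{l:notGL}
For every $x^*\in S_{Z^*}$ there is $y\in S_Z$ such that
\[
\dist\big(y,\pm S(x^*,\varepsilon)\big)\geq\sqrt2-\varepsilon-\sqrt{2\varepsilon}\qquad\text{for all }\varepsilon>0.
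\]
\end{lemma}

\begin{proof}
The functions $b_t$ with $t$ of a fixed length have disjoint supports. So $x^*(b_t)\neq0$ for only countably many $t\in T$. Fix $\gamma<\omega_1$ which occurs in none of these sequences.

For $s\in\te$ consider the map of $\Delta$ into itself which replaces $t$ by its longest initial segment not involving $\gamma$, and replaces $\sigma(\gamma)$ by $s$. Let $Q_s$ be the operator of composition with this map. It sends $b_t$ to $0$ if $\gamma$ occurs in $t$, sends $y_{\gamma,a}$ to the constant $\langle a,s\rangle$, and fixes all other generators. Thus $Q_s$ is a contraction of $Z$ into itself, of the form
\[
Q_su=Qu+\langle a(u),s\rangle1.
\]
Here $Q=\frac12(Q_s+Q_{-s})$ and $a:Z\to\er^2$ are bounded linear maps independent of $s$. Taking the supremum over $s\in\te$ gives
\begin{equation}\label{eq:l1}
\|Qu\|+|a(u)|\leq\|u\|,\qquad u\in Z.
\end{equation}

Define $\xi\in\er^2$ by $\langle h,\xi\rangle=x^*(y_{\gamma,h})$, $h\in\er^2$. Then $|\xi|\leq1$. Checking on the generators, and using the choice of $\gamma$, we obtain
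\begin{equation}\label{eq:functional}
x^*(u)=x^*(Qu)+\langle a(u),\xi\rangle,\qquad u\in Z.
\end{equation}
Choose an orthonormal basis $h_1,h_2$ of $\er^2$ with $\xi=|\xi|h_1$, and put $y:=y_{\gamma,h_2}$. Then $Qy=0$ and $a(y)=h_2$.

Let $u\in S(x^*,\varepsilon)$ and write $a(u)=a_1h_1+a_2h_2$. By \eqref{eq:functional} and \eqref{eq:l1},
\[
1-\varepsilon<\|Qu\|+|a_1|\leq1-|a(u)|+|a_1|.
\]
Hence $a_2^2=(|a(u)|-|a_1|)(|a(u)|+|a_1|)<2\varepsilon$. Applying \eqref{eq:l1} to $u\pm y$, we get
\[
\|u\pm y\|\geq\|Qu\|+|a(u)\pm h_2|\geq1-\varepsilon-|a_1|+\sqrt{1+a_1^2}-\sqrt{2\varepsilon}.
\]
It remains to note that $\sqrt{1+r^2}-r\geq\sqrt2-1$ for $r\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lush}]
The space $Z$ is lush by Lemma~\ref{l:isLush}. Take $\varepsilon=1/50$. By Lemma~\ref{l:notGL}, for every slice $S=S(x^*,\varepsilon)$ there is $y\in S_Z$ with
\[
\dist(y,S)+\dist(y,-S)\geq2\Big(\sqrt2-\frac{11}{50}\Big)>2+\varepsilon.
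\]
So $Z$ is not (GL).

Lushness is separably determined \cite[Section 3]{cuth}, so $Z$ has a rich family of lush subspaces. Separable lush spaces are (GL) by \cite[Example 2.5]{thl}. Since the intersection of two rich families is rich (see \cite{cuth}), every rich family in $Z$ contains a (GL) space. Hence generalized lushness is not separably determined.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bm1}
{\sc J.~Bagaria and M.~Magidor}, {\em Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc., 366 (2014), pp.~1857--1877.

\bibitem{bm2}
{\sc J.~Bagaria and M.~Magidor}, {\em On $\omega_1$-strongly compact cardinals}, J. Symb. Log., 79 (2014), pp.~266--278.

\bibitem{bourgain}
{\sc J.~Bourgain}, {\em $\ell^\infty/c_0$ has no equivalent strictly convex norm}, Proc. Amer. Math. Soc., 78 (1980), pp.~225--226.

\bibitem{bkmw}
{\sc K.~Boyko, V.~Kadets, M.~Mart{\'\i}n, and D.~Werner}, {\em Numerical index of Banach spaces and duality}, Math. Proc. Cambridge Philos. Soc., 142 (2007), pp.~93--102.

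\bibitem{cuth}
{\sc M.~C\'uth}, {\em Separable determination in Banach spaces}, arXiv:1608.03685 (2016).

\bibitem{day}
{\sc M.~M. Day}, {\em Strict convexity and smoothness of normed spaces}, Trans. Amer. Math. Soc., 78 (1955), pp.~516--528.

\bibitem{dgz}
{\sc R.~Deville, G.~Godefroy, and V.~Zizler}, {\em Smoothness and renormings in Banach spaces}, Longman, Harlow, 1993.

\bibitem{ea}
{\sc K.~Eda and Y.~Abe}, {\em Compact cardinals and abelian groups}, Tsukuba J. Math., 11 (1987), pp.~353--360.

\bibitem{fabian}
{\sc M.~Fabian}, {\em Each weakly countably determined Asplund space admits a Fr\'echet differentiable norm}, Bull. Austral. Math. Soc., 36 (1987), pp.~367--374.

\bibitem{fremlin}
{\sc D.~H. Fremlin}, {\em Measure theory. Vol. 5: Set-theoretic measure theory}, Torres Fremlin, Colchester, 2008.

\bibitem{hmvz}
{\sc P.~H\'ajek, V.~Montesinos Santaluc{\'\i}a, J.~Vanderwerff, and V.~Zizler}, {\em Biorthogonal systems in Banach spaces}, Springer, New York, 2008.

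\bibitem{hardtke}
{\sc J.-D. Hardtke}, {\em Some remarks on generalised lush spaces}, Studia Math., 231 (2015), pp.~29--44.

\bibitem{haydon}
{\sc R.~Haydon}, {\em Trees in renorming theory}, Proc. London Math. Soc. (3), 78 (1999), pp.~541--584.

\bibitem{hz}
{\sc R.~Haydon and V.~Zizler}, {\em A new space with no locally uniformly rotund renorming}, Canad. Math. Bull., 32 (1989), pp.~122--128.

\bibitem{jensen}
{\sc R.~B. Jensen}, {\em The fine structure of the constructible hierarchy}, Ann. Math. Logic, 4 (1972), pp.~229--308.

\bibitem{kelley}
{\sc J.~L. Kelley}, {\em Measures on Boolean algebras}, Pacific J. Math., 9 (1959), pp.~1165--1177.

\bibitem{kubis}
{\sc W.~Kubi\'s}, {\em Banach spaces with projectional skeletons}, J. Math. Anal. Appl., 350 (2009), pp.~758--776.

\bibitem{mp}
{\sc M.~Magidor and G.~Plebanek}, {\em On properties of compacta that do not reflect in small continuous images}, Topology Appl., 220 (2017), pp.~131--139.

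\bibitem{msz}
{\sc T.~Manev, D.~Sobota, and L.~Zdomskyy}, {\em A small Banach space $C(K)$ without nice renormings}, arXiv:2606.13294 (2026).

\bibitem{partington}
{\sc J.~R. Partington}, {\em Equivalent norms on spaces of bounded functions}, Israel J. Math., 35 (1980), pp.~205--209.

\bibitem{talagrand}
{\sc M.~Talagrand}, {\em Espaces de Banach faiblement $\mathcal K$-analytiques}, Ann. of Math. (2), 110 (1979), pp.~407--438.

\bibitem{thl}
{\sc D.~Tan, X.~Huang, and R.~Liu}, {\em Generalized-lush spaces and the Mazur--Ulam property}, Studia Math., 219 (2013), pp.~139--153.

\bibitem{tarski}
{\sc A.~Tarski}, {\em Ideale in vollst\"andigen Mengenk\"orpern. II}, Fund. Math., 33 (1945), pp.~51--65.

\bibitem{ulam}
{\sc S.~Ulam}, {\em Zur Masstheorie in der allgemeinen Mengenlehre}, Fund. Math., 16 (1930), pp.~140--150.

\end{thebibliography}
\end{document}
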